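\documentclass[oneside,10pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[A short proof of Luo's Legendre-Fenchel identity]
{A short proof of Luo's Legendre-Fenchel identity for the nonlinear Schr\"odinger equation on $\R^d\times\T^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo established a Legendre-Fenchel identity between the fixed-mass and the fixed-frequency variational problems for the focusing NLS on $\R^d\times\T^m$, both posed under a semivirial constraint. The hard part of his theorem is to find minimizers of the fixed-frequency problem with suitable masses. We give a short and self-contained proof of the whole theorem in which no minimizing sequence is taken on the semivirial constraint. Instead, Bernoulli's inequality shows that a normalized optimizer of the ordinary Sobolev inequality is already a minimizer, and this optimizer is constructed from the Rellich-Kondrachov theorem and the Cauchy-Schwarz inequality. The mass-critical and intercritical cases are handled together. The proof needs no anisotropic Gagliardo-Nirenberg inequality, Brezis-Lieb lemma, Lagrange multiplier or elliptic regularity, and no analysis of the dependence on the periodic variable.
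\end{abstract}

\maketitle

\section{Introduction}
We consider standing waves $e^{i\omega t}u(x,y)$ of the focusing nonlinear Schr\"odinger equation (NLS) on the waveguide $\R^d_x\times\T^m_y$, where $\T=\R/2\pi\Z$. Their profiles satisfy
\begin{equation}\label{nls}
-\Delta_{x,y}u+\omega u=|u|^\alpha u.
\end{equation}
Throughout, $d\geq1$, $m\in\{0,1\}$ and
\begin{equation}\label{range}
\alpha\in[2_*,2^*),\qquad 2_*:=\frac4d,\qquad
2^*:=\begin{cases}\infty,&d+m\leq2,\\ \frac{4}{d+m-2},&d+m\geq3.\end{cases}
\end{equation}
The exponent $2_*$ is called \emph{mass-critical}, and the others \emph{intercritical}. With $p:=\alpha+2$, the mass, energy, action and semivirial functionals on $H^1:=H^1(\R^d\times\T^m)$ are
\begin{alignat*}{2}
M(u)&:=\|u\|_2^2,\qquad& E(u)&:=\frac12\|\nabla_{x,y}u\|_2^2-\frac1p\|u\|_p^p,\\
S_\omega(u)&:=E(u)+\frac\omega2M(u),\qquad& K(u)&:=\|\nabla_xu\|_2^2-\frac{\alpha d}{2p}\|u\|_p^p.
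\end{alignat*}

For mass-subcritical exponents, ground states on product spaces were constructed by Terracini, Tzvetkov and Visciglia \cite{TTV}, who minimized the energy at fixed mass. In the Euclidean setting, Dovetta, Serra and Tilli \cite{DST} showed that the least energy at fixed mass is a Legendre-Fenchel transform of the least action on the Nehari manifold. In the range \eqref{range} the energy is in general unbounded below at fixed mass. Luo \cite{LuoInter,Luo} therefore added the constraint $K=0$ and studied, for $c,\omega>0$, the problems
\begin{align*}
m_c&:=\inf\{E(u):u\in H^1,\ M(u)=c,\ K(u)=0\},\\
\gamma_\omega&:=\inf\{S_\omega(u):u\in H^1\setminus\{0\},\ K(u)=0\}.
\end{align*}
The main theorem of \cite{Luo} links these two problems. Our purpose is to give a simpler proof of it.

Our first statement expresses $\gamma_\omega$ through the best Sobolev constant. Put
\begin{equation}\label{rho}
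q_\omega(u):=\|\nabla_{x,y}u\|_2^2+\omega\|u\|_2^2,\qquad
\rho_\omega:=\Big(\inf_{u\in H^1\setminus\{0\}}\frac{q_\omega(u)}{\|u\|_p^2}\Big)^{1/\alpha}.
\end{equation}

\begin{theorem}[Sobolev optimizers minimize $\gamma_\omega$]\label{thm ground}
For every $\omega>0$ the problem $\gamma_\omega$ has a nonnegative minimizer $U_\omega$, which is a weak solution of \eqref{nls}. Moreover,
\[q_\omega(U_\omega)=\|U_\omega\|_p^p=\rho_\omega^p\qquad\text{and}\qquad\gamma_\omega=\Big(\frac12-\frac1p\Big)\rho_\omega^p.\]
\end{theorem}

That $\gamma_\omega$ is attained by a solution of \eqref{nls} was first shown in \cite[Thm.~1.3]{Luo}. From Theorem \ref{thm ground} we obtain the main result by two scalings.

\begin{theorem}[The Legendre-Fenchel identity, {\cite[Thm.~1.5]{Luo}}]\label{thm main}
Assume \eqref{range}. For $c>0$ let $A_c$ be the set of those $\omega>0$ for which $\gamma_\omega$ has a minimizer of mass $c$. Let $\widehat M(Q):=\|Q\|_{L^2(\R^d)}^2$, where $Q$ is the positive radial $H^1$-solution of $-\Delta Q+Q=Q^{1+4/d}$ on $\R^d$.
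\begin{itemize}
\item[(i)] If $m=0$ and $\alpha>2_*$, then $A_c\neq\varnothing$ for all $c>0$.
\item[(ii)] If $m=1$, then there are positive numbers $c_n\to0$ with $A_{c_n}\neq\varnothing$ for all $n\in\N$. For $\alpha=2_*$ they can be chosen in $(0,2\pi\widehat M(Q))$.
\item[(iii)] Whenever $\omega\in A_c$,
\begin{equation}\label{LF}
m_c=\gamma_\omega-\frac12c\omega.
\end{equation}
\end{itemize}
\end{theorem}

The idea of the proof is the following. Fixing $\|u\|_p$ fixes the nonlinear term of the action, so a Sobolev optimizer $U_\omega$ on the sphere $\{\|u\|_p=\rho_\omega\}$ minimizes $S_\omega$ on that sphere. Every $u\neq0$ can be moved onto the sphere by a mass-preserving dilation in $x$. If $K(u)=0$, the dilation does not increase the action, and hence $S_\omega(u)\geq S_\omega(U_\omega)$. The radius $\rho_\omega$ is the one for which $K(U_\omega)=0$. For $\alpha=2_*$ the dilation leaves the action constant on $\{K=0\}$. This causes a loss of compactness if one minimizes on $\{K=0\}$ directly, but it is harmless in our comparison.

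\begin{remark}[Comparison with the original proof]
The proof in \cite{Luo} minimizes on $\{K=0\}$ directly. It relies on
\begin{itemize}
\item[(a)] a scale-invariant anisotropic Gagliardo-Nirenberg inequality taken from \cite{LuoInter}, followed by separate estimates of minimizing sequences for $\alpha=2_*$ and $\alpha>2_*$ (Lemma 2.2 and Corollary 2.3 there);
\item[(b)] a relaxed problem on $\{K\leq0\}$ and the Brezis-Lieb lemma (Lemma 2.6 and the proof of Theorem 1.3);
\item[(c)] elliptic regularity, a Pohozaev identity and an analysis of the Lagrange multiplier (Lemmas 2.4 and 2.5);
\item[(d)] a frequency threshold for the $y$-dependence of minimizers (Theorem 1.4 and Lemmas 2.7--2.10), which enters through Lemma 4.1.
\end{itemize}
None of these is used here. Item (d) is avoided simply by working at large frequency when $m=1$. The main saving is that (a)--(c), together with the non-vanishing lemma quoted there from \cite{TTV}, are replaced by Section \ref{sec ground} below. Beyond basic facts on $L^p$ and $H^1$, the only result we quote in proving Theorems \ref{thm ground} and \ref{thm main} is the Rellich-Kondrachov theorem on a box.
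\end{remark}

\begin{remark}[Origin of the ideas]
The closest earlier argument is due to Ohta \cite[Lem.~1]{Ohta}, who builds on ideas of Zhang and of Le Coz \cite{LeCoz}. To prove instability for the NLS with a partial harmonic confinement, he dilates in the unconfined variables until the Nehari manifold is reached, and he covers the mass-critical case as well. We borrow from him both this use of the partial dilation and the choice of a cell in Step 1 of Lemma \ref{lem sobolev}. The latter is \cite[Lem.~5]{Ohta}, a variant of a lemma of Lieb.

Ohta's route still requires minimization on the Nehari manifold by means of the Brezis-Lieb lemma, a multiplier argument, and the virial identity for solutions. We avoid these by using an $L^p$-sphere, on which ground states are known to minimize the action (see e.g.\ \cite{FO}), and two classical devices. One is Derrick's scaling argument \cite{Derrick}. The other is the Cauchy-Schwarz argument which shows that the infimum of a Rayleigh quotient belongs to the spectrum \cite[Prop.~6.9]{Brezis}. The concentrating test function for (ii) and the short deduction of (iii) are those of \cite[Sec.~4]{Luo}.
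\end{remark}

The method also gives the following consequences, which are not needed for Theorem \ref{thm main}. The first is \cite[Prop.~1.2]{Luo}, and the third recovers the small-mass ground states of \cite[Thm.~1.9]{Luo}.

\begin{corollary}[Duality and normalized ground states]\label{cor}
Assume \eqref{range}.
\begin{itemize}
\item[(i)] For all $\omega>0$ the level $\gamma_\omega$ equals $\beta_\omega:=\inf\{S_\omega(u):u\in H^1\setminus\{0\},\ q_\omega(u)=\|u\|_p^p\}$.
\item[(ii)] If $A_c\neq\varnothing$, then $m_c=\max_{\omega>0}(\gamma_\omega-\frac12c\omega)$, and $A_c$ is exactly the set of maximum points.
\item[(iii)] Let $m=1$ and $\alpha=2_*$. For the masses $c_n$ constructed in the proof of Theorem \ref{thm main}, the problem $m_{c_n}$ has a nonnegative minimizer which solves \eqref{nls} for some $\omega>0$ and is not constant in $y$.
\end{itemize}
\end{corollary}

\begin{remark}
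For $m=1$ and $\alpha=2_*$, Luo \cite{Luo26} has recently shown that $m_c$ is attained for every $c\in(0,2\pi\widehat M(Q))$. That work builds on results of \cite{Luo}, and its main theorem does not assert that $A_c\neq\varnothing$. We do not address the conjecture of \cite[Rem.~1.8]{Luo} that $A_c\neq\varnothing$ on this whole interval.
\end{remark}

Theorem \ref{thm ground} is proved in Section \ref{sec ground}, Theorem \ref{thm main} in Section \ref{sec main} and Corollary \ref{cor} in Section \ref{sec cor}.

\subsection{Notation and definitions}
Functions are complex-valued unless stated otherwise. Integrals without a domain and the norms $\|\cdot\|_r$ are taken over $\R^d\times\T^m$. For $m=0$ the variable $y$ is absent. We put $\sigma:=\alpha d/4$, so that $\sigma\geq1$ by \eqref{range}, and
\[S_\omega(u)=\frac12q_\omega(u)-\frac1p\|u\|_p^p,\qquad K(u)=\|\nabla_xu\|_2^2-\frac{2\sigma}p\|u\|_p^p.\]
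For $s>0$ let $u^s(x,y):=s^{d/4}u(\sqrt s\,x,y)$. This dilation preserves $\|u\|_2$ and $\|\nabla_yu\|_2$, and a change of variables gives
\begin{equation}\label{dilation}
q_\omega(u^s)=q_\omega(u)+(s-1)\|\nabla_xu\|_2^2,\qquad\|u^s\|_p^p=s^\sigma\|u\|_p^p.
\end{equation}

\section{Ground states from the Sobolev inequality: Proof of Theorem \ref{thm ground}}\label{sec ground}
In this section $\omega>0$ is fixed, and we write $q=q_\omega$ and $\rho=\rho_\omega$.

\subsection{Construction of an optimizer}
The Rellich-Kondrachov theorem \cite[Thm.~6.3]{AF} states that $H^1(B)$ embeds compactly into $L^r(B)$ if $B\subset\R^D$ is a bounded open box, $1\leq r<\infty$ and $(D-2)r<2D$. By \eqref{range} it applies with $D=d+m$ and $r=p$ to the congruent cells
\[\Omega_k:=(k+(0,1)^d)\times(-\pi,\pi)^m,\qquad k\in\Z^d,\]
which partition $\R^d\times\T^m$ up to a null set. In particular, there is $C_\omega>0$, independent of $k$, such that
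\begin{equation}\label{cell}
\|u\|_{L^p(\Omega_k)}^2\leq C_\omega\int_{\Omega_k}\big(|\nabla_{x,y}u|^2+\omega|u|^2\big).
\end{equation}
Since $p>2$, it follows that $\|u\|_p^2\leq\sum_k\|u\|_{L^p(\Omega_k)}^2\leq C_\omega q(u)$. Thus $0<\rho<\infty$, and by \eqref{rho}
\begin{equation}\label{sobolev}
\rho^\alpha\|u\|_p^2\leq q(u)\qquad\text{for all }u\in H^1.
\end{equation}

\begin{lemma}[Attainment of the Sobolev constant]\label{lem sobolev}
Equation \eqref{nls} has a nonnegative weak solution $U\in H^1$ with $q(U)=\|U\|_p^p=\rho^p$.
\end{lemma}

\begin{proof}
By \eqref{rho} there are $u_n\in H^1$ with $\|u_n\|_p=\rho$ and $q(u_n)\to\rho^p$. As $|\nabla|u_n||\leq|\nabla u_n|$, we may take $u_n\geq0$.

\emph{Step 1: a nonzero limit.} For large $n$ we have $q(u_n)<2\|u_n\|_p^p$. Both sides are sums of integrals over the cells, so the same strict inequality holds on at least one cell. After translating $u_n$ in $x$, we may assume that this cell is $\Omega_0$. Then \eqref{cell} gives
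\[\|u_n\|_{L^p(\Omega_0)}^2<2C_\omega\|u_n\|_{L^p(\Omega_0)}^p,\qquad\text{that is,}\qquad\|u_n\|_{L^p(\Omega_0)}^\alpha>\frac1{2C_\omega}.\]
Along a subsequence, $u_n$ converges to some $U$ weakly in $H^1$, and therefore strongly in $L^p(\Omega_k)$ for every $k$. Consequently $U\geq0$ and $0<\|U\|_p\leq\rho$.

\emph{Step 2: the equation.} For real-valued $v,w\in H^1$ define the symmetric bilinear form
\[b_n(v,w):=\int\big(\nabla_{x,y}v\cdot\nabla_{x,y}w+\omega vw-u_n^\alpha vw\big).\]
H\"older's inequality and \eqref{sobolev} yield $\int u_n^\alpha v^2\leq\rho^\alpha\|v\|_p^2\leq q(v)$, so $0\leq b_n(v,v)\leq q(v)$. The Cauchy-Schwarz inequality therefore applies to $b_n$, and
\[b_n(u_n,v)^2\leq b_n(u_n,u_n)\,b_n(v,v)\leq\big(q(u_n)-\rho^p\big)\,q(v)\to0.\]
By Step 1 we have $u_n^{p-1}\to U^{p-1}$ in $L^1_{\mathrm{loc}}$. Passing to the limit in $b_n(u_n,v)$ for real $v\in C_c^\infty(\R^d\times\T^m)$, we obtain
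\[\int\big(\nabla_{x,y}U\cdot\nabla_{x,y}v+\omega Uv\big)=\int U^{p-1}v,\]
which is the weak form of \eqref{nls}.

\emph{Step 3: the norm.} Both sides of the last identity are continuous in $v\in H^1$, so by density we may take $v=U$. Together with \eqref{sobolev} this gives $\|U\|_p^p=q(U)\geq\rho^\alpha\|U\|_p^2$. Since $0<\|U\|_p\leq\rho$, we conclude that $\|U\|_p=\rho$.
\end{proof}

\subsection{Comparison along dilations}

\begin{proof}[Proof of Theorem \ref{thm ground}]
Let $U_\omega:=U$ be given by Lemma \ref{lem sobolev}. By \eqref{dilation} and \eqref{sobolev}, the function
\[s\mapsto q(U^s)-\rho^\alpha\|U^s\|_p^2=(s-1)\|\nabla_xU\|_2^2-\big(s^{2\sigma/p}-1\big)\|U\|_p^p\]
is nonnegative on $(0,\infty)$ and vanishes at $s=1$. Its derivative at $s=1$ is $K(U)$. Hence $K(U)=0$, and $U$ is admissible for $\gamma_\omega$.

Now let $u\neq0$ satisfy $K(u)=0$, that is, $\frac12\|\nabla_xu\|_2^2=\frac\sigma p\|u\|_p^p$. Since $\sigma\geq1$, \eqref{dilation} and Bernoulli's inequality give
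\[S_\omega(u)-S_\omega(u^s)=\frac1p\big(s^\sigma-1-\sigma(s-1)\big)\|u\|_p^p\geq0\qquad\text{for all }s>0.\]
Choose $s:=(\rho/\|u\|_p)^{p/\sigma}$. Then $\|u^s\|_p=\rho$, so $q(u^s)\geq\rho^p$ by \eqref{sobolev}, and
\[S_\omega(u)\geq S_\omega(u^s)\geq\Big(\frac12-\frac1p\Big)\rho^p=S_\omega(U).\]
Thus $U$ minimizes $\gamma_\omega$, and $\gamma_\omega$ has the stated value.
\end{proof}

\section{Masses of the ground states and duality: Proof of Theorem \ref{thm main}}\label{sec main}

\begin{proof}[Proof of Theorem \ref{thm main}]
Put $\kappa:=\frac2\alpha-\frac d2$. Then $\kappa\leq0$, with equality only for $\alpha=2_*$.

(i) Let $m=0$ and $\alpha>2_*$. For $\omega>0$ the map $T_\omega u(x):=\omega^{1/\alpha}u(\sqrt\omega\,x)$ is a bijection of $H^1\setminus\{0\}$, and
\[S_\omega(T_\omega u)=\omega^{1+\kappa}S_1(u),\qquad K(T_\omega u)=\omega^{1+\kappa}K(u),\qquad M(T_\omega u)=\omega^\kappa M(u).\]
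Since $U_1$ minimizes $\gamma_1$, the function $T_\omega U_1$ minimizes $\gamma_\omega$. Because $\kappa<0$, its mass $\omega^\kappa M(U_1)$ takes every positive value as $\omega$ ranges over $(0,\infty)$.

(ii) Let $m=1$ and fix a nonzero $\phi\in C_c^\infty(\R^d\times(-\pi,\pi))$. For $\omega\geq1$ the function $\phi_\omega(x,y):=\omega^{1/\alpha}\phi(\sqrt\omega\,x,\sqrt\omega\,y)$ is again supported in $\R^d\times(-\pi,\pi)$, so it defines an element of $H^1$. It satisfies
\[q_\omega(\phi_\omega)=\omega^{\kappa+\frac12}q_1(\phi),\qquad\|\phi_\omega\|_p^p=\omega^{\kappa+\frac12}\|\phi\|_p^p.\]
By Theorem \ref{thm ground} and \eqref{rho},
\[\omega M(U_\omega)\leq q_\omega(U_\omega)=\rho_\omega^p\leq\Big(\frac{q_\omega(\phi_\omega)}{\|\phi_\omega\|_p^2}\Big)^{p/\alpha}=C\omega^{\kappa+\frac12},\qquad C:=\Big(\frac{q_1(\phi)}{\|\phi\|_p^2}\Big)^{p/\alpha},\]
where we used $(1-\frac2p)\frac p\alpha=1$. Since $\kappa\leq0$, we arrive at
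\[0<M(U_\omega)\leq C\omega^{-1/2}\qquad\text{for all }\omega\geq1.\]
Pick $\omega_0\geq1$ with $C\omega_0^{-1/2}<2\pi\widehat M(Q)$, and set $\omega_n:=\omega_0+n$ and $c_n:=M(U_{\omega_n})$. Then $\omega_n\in A_{c_n}$, $0<c_n<2\pi\widehat M(Q)$ and $c_n\to0$.

(iii) For all $c,\omega>0$, every $u$ with $M(u)=c$ and $K(u)=0$ satisfies
\begin{equation}\label{young}
E(u)=S_\omega(u)-\frac12c\omega\geq\gamma_\omega-\frac12c\omega,
\end{equation}
with equality if and only if $u$ minimizes $\gamma_\omega$. If $\omega\in A_c$, equality holds for some such $u$. This $u$ therefore minimizes $m_c$, and \eqref{LF} follows.
\end{proof}

\section{Further consequences: Proof of Corollary \ref{cor}}\label{sec cor}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) If $u\neq0$ and $q_\omega(u)=\|u\|_p^p$, then $\|u\|_p\geq\rho_\omega$ by \eqref{sobolev}. By Theorem \ref{thm ground} we get $S_\omega(u)=(\frac12-\frac1p)\|u\|_p^p\geq\gamma_\omega$, with equality for $u=U_\omega$.

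(ii) As just shown, $m_c$ has a minimizer $u$. Applying \eqref{young} to $u$ gives $m_c\geq\gamma_\omega-\frac12c\omega$ for all $\omega>0$. Equality forces $u$ to minimize $\gamma_\omega$, so that $\omega\in A_c$. Conversely, equality holds on $A_c$ by \eqref{LF}.

(iii) The function $U_{\omega_n}$ is a nonnegative solution of \eqref{nls} with $\omega=\omega_n$, and it minimizes $m_{c_n}$ by \eqref{young}. Suppose that $U_{\omega_n}(x,y)=v(x)$, so that $\|v\|_{L^2(\R^d)}^2=c_n/(2\pi)<\widehat M(Q)$. Weinstein's sharp inequality \cite{Weinstein} states that, for $p=2+\frac4d$ and $v\in H^1(\R^d)$,
\[\frac2p\|v\|_{L^p(\R^d)}^p\leq\bigg(\frac{\|v\|_{L^2(\R^d)}^2}{\widehat M(Q)}\bigg)^{2/d}\|\nabla v\|_{L^2(\R^d)}^2.\]
As $\sigma=1$ and $v\neq0$, this implies $K(U_{\omega_n})>0$, a contradiction.
\end{proof}

\end{document}
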